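# The Nottingham group is finitely presented in characteristic two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Nottingham group over any finite field of characteristic 2 is a finitely presented pro-2 group. For the field with two elements this solves Problem 14.55(b) of the Kourovka Notebook.

## Introduction

Let $k$ be a finite field of characteristic $p$. The Nottingham group $\mathcal N(k)$ is the pro-$p$ group of $k$-automorphisms $g$ of $k[[t]]$ with $g(t)\equiv t \pmod{t^2}$.

Leedham-Green posed the problem of proving that $\mathcal N(\mathbb F_p)$ is finitely presented as a pro-$p$ group [KN, Problem 14.55]. Ershov [E] solved it for $p>2$ in 2005. The case $p=2$ remains in the Notebook as Problem 14.55(b). Explicit presentations of small finite quotients are known for all $p$ [Sz], but they do not bound the number of relations of the whole group. One difficulty at $p=2$ is that the graded Lie algebra of the congruence filtration is not finitely generated, even as a restricted Lie algebra.

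Write $G=\mathcal N(k)$ and $G_i=\{g: g(t)\equiv t \bmod t^{i+1}\}$. Cohomology is continuous.

**Theorem.** *Let $|k|=2^f$. The inflation map*
$$H^2(G/G_{1001},\mathbb F_2)\longrightarrow H^2(G,\mathbb F_2)$$
*is surjective. The group $G$ has a pro-2 presentation with at most $6f$ generators and at most $500f(1000f+1)$ relations.*

The constants are not optimized. Together with [E], the theorem shows that $\mathcal N(\mathbb F_p)$ is finitely presented for every prime $p$. Camina [C] proved that every countably based pro-$p$ group embeds in $\mathcal N(\mathbb F_p)$. Hence a single finitely presented pro-2 group contains all countably based pro-2 groups.

**Method.** As in Ershov's work, we bound the depth at which a central extension can occur by passing to Lie algebra cocycles. To handle these cocycles we adapt the method of Zusmanovich [Z, §2]. Following Kuznetsov, he views a Zassenhaus algebra as a deformed current algebra. The cocycle identity makes a cocycle a function of the product of its coefficients. The deformation then forces that function to vanish on the image of an operator.

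Here the Lie algebra of $G$ is the positive part of a current algebra over $k[[t^2]]$, and the higher terms of the group law act as the deformation. Section 3 carries out the current algebra calculation. Three obstructions survive it: a Virasoro-type cocycle, and two terms coming from elements of depths 2 and 1. Sections 4–6 remove them using the squaring map. No result of [E] or [Z] is used in the proof.

## 1. The group and its Lie algebra

From now on $k$ is finite of characteristic 2, and $[g,h]=ghg^{-1}h^{-1}$. Put
$$O=k[[t]],\quad u=t^2,\quad R=k[[u]],\quad \partial=d/dt,\quad D=t\partial .$$
Let $v$ be the $u$-adic valuation on $R$.

Set $V_i=t^{i+1}O\partial$ and $V=V_1=uR\partial\oplus uRD$. The *depth* $d(x)$ of $x\in V$ is the largest $i$ with $x\in V_i$, and $d(0)=\infty$. Thus $d(\alpha\partial)=2v(\alpha)-1$ and $d(\varphi D)=2v(\varphi)$. For coefficients in $R$,
$$[\alpha\partial,\beta\partial]=[\varphi D,\psi D]=0,\quad [\varphi D,\alpha\partial]=\varphi\alpha\partial,\quad (\alpha\partial)^2=0,\quad (\varphi D)^2=\varphi^2D. \tag{1}$$

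For $g\in G$ write $g'=\partial(g(t))\in R$. Then $(gh)'=g'\,g(h')$ and $d(g(u))/du=(g')^2$. The group acts on derivations by conjugation:
$$g\cdot(F\partial)=\frac{g(F)}{g'}\,\partial .$$
So $R\partial$ is $G$-stable, and the map $\operatorname{div}(\alpha\partial+\varphi D)=\varphi$ is $G$-equivariant. For $g\in G_i$,
$$(g-1)u^mR\subseteq u^{m+i}R,\qquad\text{and}\qquad (g-1)u^mR\subseteq u^{m+i+1}R\ \text{ if $m$ is even}. \tag{2}$$

Define a bijection $\ell:G\to V$ by $\ell(g)=(g(t)-t)\partial$. We have $\ell(g)\equiv\ell(h)\bmod V_i$ if and only if $gG_i=hG_i$.

**Lemma 1.** *For $g\in G_i$ and $h\in G_j$:*

(a) $\ell(gh)\equiv\ell(g)+\ell(h)\pmod{V_{i+j}}$;

(b) $\ell(ghg^{-1})\equiv g\cdot\ell(h)\pmod{V_{2j}}$;

(c) $\ell([g,h])\equiv (g-1)\cdot\ell(h)\pmod{V_{i+2j}}$;

(d) $\ell([g,h])\equiv[\ell(g),\ell(h)]\pmod{V_{i+j+\min(i,j)}}$;

(e) $\ell(h^2)\equiv\ell(h)^2\pmod{V_{3j}}$.

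*Proof.* Say that an operator on $O$ has order $\ge n$ if it maps each $t^mO$ into $t^{m+n}O$. By Taylor's formula with Hasse derivatives, $h=1+\ell(h)+A$ with $A$ of order $\ge2j$, and similarly for $g$. The operator $gAg^{-1}-A$ has order $\ge i+2j$. Substitute these expansions into $gh$, $ghg^{-1}$ and the identities
$$[g,h]-1=(ghg^{-1}-h)h^{-1}=(gh-hg)g^{-1}h^{-1},\qquad h^2-1=(h-1)^2.$$
Then evaluate at $t$. ∎

In particular $[G_i,G_j]\subseteq G_{i+j}$, and squares of elements of $G_j$ lie in $G_{2j}$.

We use two families of elements:
$$h_\alpha:t\mapsto t+\alpha\quad(\alpha\in uR),\qquad \rho_n:t\mapsto t(1+u^n)\quad(n\ge1).$$
They satisfy $h_\alpha'=1$, $\rho_n'=1+u^n$, and
$$h_\alpha(u)=u+\alpha^2,\qquad h_\alpha h_\beta=h_{\alpha+h_\alpha(\beta)}, \tag{3}$$
$$\rho_n(u^m)=u^m(1+u^{2n})^m,\qquad \rho_n\cdot D=D,\qquad \rho_n\cdot(u^m\partial)=u^m(1+u^n)^{2m-1}\partial. \tag{4}$$
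The last formula gives
$$(\rho_1-1)\cdot u^sR\partial=u^{s+1}R\partial. \tag{5}$$

**Lemma 2.** *$G$ is topologically generated by at most $6f$ elements.*

*Proof.* Let $c\in k$. By Lemma 1 and (4), the images under $\ell$ of
$$[\rho_1,h_{cu^s}]\ \ (s\ge1),\qquad \big(\ell^{-1}(cu^sD)\big)^2\ \ (s\ge1),\qquad [\rho_1,\ell^{-1}(cu^{2s-1}D)]\ \ (s\ge2)$$
have leading terms $cu^{s+1}\partial$, $c^2u^{2s}D$ and $cu^{2s+1}D$. These include all leading terms of depth $\ge7$. So the Frattini subgroup, which is closed, contains $G_7$. Finally, $|G:G_7|=2^{6f}$. ∎

## 2. Levels of a central extension

Fix a central extension of pro-2 groups
$$1\to Z\to E\xrightarrow{\pi}G\to1,\qquad |Z|=2,$$
and put $E_i=\pi^{-1}(G_i)$.

A *splitting of level $N$* is a closed normal subgroup $S$ of $E$ such that:

- $E_{N+1}=S\times Z$;
- $[E_i,E_j]\subseteq S$ whenever $i+j>N$;
- squares of elements of $E_i$ lie in $S$ whenever $2i>N$.

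If such an $S$ exists, then $E$ is the pullback of $E/S\to G/G_{N+1}$. So the class of $E$ is inflated from $G/G_{N+1}$.

Splittings exist at all sufficiently large levels. Choose an open normal subgroup $U$ of $E$ with $U\cap Z=1$, and choose $m$ with $G_m\subseteq\pi(U)$. Then $E_m=(U\cap E_m)\times Z$, so $U$ contains $[E,E_m]$ and all squares from $E_m$. For $N\ge2m$ take $S=U\cap E_{N+1}$.

The theorem will follow from the next statement.

**Proposition 3.** *If $E$ has a splitting of level $N=4r\ge1004$, then it has one of level $N-4$.*

## 3. The current algebra calculation

Fix a splitting $S$ of level $N$ and put $Q=E/S$. Let $Q_i$ be the image of $E_i$ for $i\le N$, and put $Q_i=1$ for $i>N$. Then $[Q_i,Q_j]\subseteq Q_{i+j}$, and squares from $Q_i$ lie in $Q_{2i}$. We regard $Z$ as a subgroup of $Q_N$. The group $G$ acts on $Q$ by conjugation.

For $x\in V$, let $\hat x\in Q$ be the image of a preimage of $\ell^{-1}(x)$ in $E$. The elements
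$$\{x,y\}=[\hat x,\hat y],\qquad \operatorname{sq}(x)=\hat x^2$$
do not depend on the choice of preimages.

Let $w\ge0$ be even, with $N\ge10w+20$. We shall use $w=0,4,80$. The group $M=Q_{N-w}$ is elementary abelian, and we write it additively. By Lemma 1(a,b), $\ell$ induces an isomorphism of $G$-modules
$$M/Z\cong V_{N-w}/V_{N+1}.$$
Call a pair $(x,y)$ *admissible* if $d(x),d(y)>w$ and $d(x)+d(y)\ge N-w$.

**Lemma 4.**

(a) *On admissible pairs, $\{x,y\}$ lies in $M$ and lifts $[x,y]$. It is biadditive, alternating and $G$-equivariant. It vanishes if $d(x)+d(y)>N$.*

(b) *On elements with $2d(x)\ge N-w$, $\operatorname{sq}(x)$ lies in $M$ and lifts $x^2$. It is $G$-equivariant, vanishes if $2d(x)>N$, and satisfies*
$$\operatorname{sq}(x+y)=\operatorname{sq}(x)+\operatorname{sq}(y)+\{x,y\}.$$

(c) *If $x,y,z$ have depths $>w$ with sum $\ge N-w$, then*
$$\{[x,y],z\}+\{[y,z],x\}+\{[z,x],y\}=0.$$

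(d) *If $d(x),d(y)>w$ and $2d(x)+d(y)\ge N-w$, then $\{x^2,y\}=\{x,[x,y]\}$.*

*Proof.* (a) Work on $V_i\times V_j$ with $i,j>w$ and $i+j\ge N-w$. Then $2i+j>N$ and $i+2j>N$. So triple commutators of the lifts vanish. Also, changing $\hat x$ by an element of $Q_{2i}$, or $\hat y$ by an element of $Q_{2j}$, does not change $[\hat x,\hat y]$. Now apply Lemma 1(a,b,d).

(b) If $2i\ge N-w$, then $i>w$ and $3i>N$. So $Q_{2i}$ has exponent at most 2 and centralizes $Q_i$. Squaring on $Q_i$ therefore factors through $Q_i/Q_{2i}$, and $(\hat x\hat y)^2=\hat x^2\hat y^2[\hat x,\hat y]$. Apply Lemma 1(a,b,e).

(c) Lemma 1(d) gives $\{[x,y],z\}=[[\hat x,\hat y],\hat z]$. Commutators of weight four in $\hat x,\hat y,\hat z$ vanish. The claim is now the Hall–Witt identity.

(d) Use Lemma 1(d,e) and $[\hat x^2,\hat y]=[\hat x,[\hat x,\hat y]]\,[\hat x,\hat y]^2$. The last factor is trivial because $2d(x)+2d(y)>N$. ∎

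Put $e=w/2+1$, so that $d(u^eD)=w+2$. For $\gamma\in R$ with $\gamma\partial\in V_{N-w}$, define
$$\iota(\gamma)=\{u^eD,\;u^{-e}\gamma\partial\}.$$
This element lifts $\gamma\partial$, is additive in $\gamma$, and vanishes if $\gamma\partial\in V_{N+1}$. So the image $M'$ of $\iota$ is a subgroup with $M'\cap Z=0$.

**Lemma 5.** *All coefficients below lie in $R$.*

(a) *$\{\alpha\partial,\beta\partial\}=0$ for admissible pairs.*

(b) *$\{\varphi^2D,\psi D\}=0$ if $d(\varphi D),d(\psi D)>w$ and $2d(\varphi D)+d(\psi D)\ge N-w$.*

(c) *$\{\varphi D,\alpha\partial\}=\iota(\varphi\alpha)$ for admissible pairs with $d(\alpha\partial)>2w+2$. Moreover, $M'$ is a $G$-submodule.*

(d) *$\operatorname{sq}(\alpha\partial)=0$ if $2d(\alpha\partial)\ge N-w+4$.*

*Proof.* (a) Assume $\alpha,\beta\ne0$ and $v(\alpha)\le v(\beta)$. If $v(\beta)-v(\alpha)\ge e$, apply Lemma 4(d) to $x=\alpha\partial$ and $y=(\beta/\alpha)D$.

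Otherwise $d(\alpha\partial)\ge N/2-w>2w+2$. Lemma 4(c) for $u^eD,\ u^{-e}\alpha\partial,\ \beta\partial$ gives
$$\{\alpha\partial,\beta\partial\}=\{u^{-e}\alpha\partial,u^e\beta\partial\}.$$
The right side vanishes by the first case.

(b) Apply Lemma 4(d) and (1).

(c) The formula is Lemma 4(c) for $\varphi D,\ u^eD,\ u^{-e}\alpha\partial$. For $g\in G$, write $g\cdot(u^eD)=\varphi D+\beta\partial$ and $g\cdot(u^{-e}\gamma\partial)=\alpha\partial$. The action preserves depth, so (a) and the formula give $g\,\iota(\gamma)=\iota(\varphi\alpha)$.

(d) By (5), $\alpha\partial=\rho_1\cdot y+y$ for some $y\in R\partial$ with $2d(y)\ge N-w$. Since $y^2=0$, the element $\operatorname{sq}(y)$ lies in $Z$ and is fixed by $G$. By Lemma 4(b) and part (a),
$$\operatorname{sq}(\alpha\partial)=\rho_1\operatorname{sq}(y)+\operatorname{sq}(y)=0.\qquad ∎$$

By Lemma 4(a) with $w=0$, if $d(x)+d(y)=N$, then $\{x,y\}$ depends only on the leading terms of $x$ and $y$.

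**Lemma 6.** *Let $N\ge60$ be even and $d(x)+d(y)=N$. Then $\{x,y\}=0$ unless both depths are $\equiv2\pmod4$. If $N=4r$, there is an additive map $\chi:k\to Z$ such that*
$$\{cu^mD,\;c'u^{2r-m}D\}=\chi(cc')\qquad(c,c'\in k,\ m\text{ odd},\ 3\le m\le2r-3).$$

*Proof.* The first claim follows from Lemma 5(a,b) with $w=0$.

Denote the displayed bracket by $\chi_m(c,c')$. It lies in $Z$ by (1). For odd $m$ with $3\le m\le2r-5$, the pair $(cu^mD,\ c'u^{2r-2-m}D)$ is admissible for $w=4$. Its bracket also lies in $Z$, so it is fixed by
$$g_\lambda:t\mapsto t(1+\lambda u)\qquad(\lambda\in k).$$
This element fixes $D$ and sends $u$ to $u(1+\lambda^2u^2)$. Expanding, and discarding terms of total depth $>N$, we obtain
$$\chi_{m+2}(\lambda^2c,c')=\chi_m(c,\lambda^2c').$$
Taking $\lambda=1$ shows that $\chi_m$ is independent of $m$. Every element of $k$ is a square, so $\chi_m(c,c')=\chi_m(1,cc')$. ∎

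## 4. A module attached to a splitting of level $4r$

In Sections 4–6, $N=4r\ge1004$, and $M$, $M'$, $\iota$ are taken with $w=80$.

Let $P$ be the image of $Q_{N-72}$ in $M/M'$. The divergence gives an exact sequence of $G$-modules
$$0\to Z\to P\to u^{2r-36}R/u^{2r+1}R\to0.$$
For $m\ge 2r-36$, let $P_m$ be the image of $Q_{2m}$. It is the full preimage of $u^mR/u^{2r+1}R$ if $m\le2r$, and it is zero if $m>2r$. The filtration of $Q$ and Lemma 6 give:
$$G_i\text{ acts trivially on }P_m\text{ if }i+2m>N,\text{ or if }i+2m=N\text{ and }4\mid i. \tag{6}$$

Put $I=u^{r-18}R$. For $\varphi,\psi\in I$, let $q(\varphi)\in P$ be the image of $\operatorname{sq}(\varphi D)$, and put $b(\varphi,\psi)=\{\varphi D,\psi D\}\in Z$. Lemmas 4 and 5(b) give the following rules.

- $q(\varphi)$ lifts $\varphi^2$, and $q(\varphi)=0$ if $v(\varphi)>r$.
- $q(\varphi+\psi)=q(\varphi)+q(\psi)+b(\varphi,\psi)$.
- $b$ is biadditive and alternating. It vanishes if $v(\varphi)+v(\psi)>2r$, or if one argument is a square in $R$.

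The map $q$ is $G$-equivariant. Indeed, $g\cdot(\varphi D)=g(\varphi)D+\beta\partial$ with $d(\beta\partial)\ge2r-35$. By Lemma 5(c,d), both $\{g(\varphi)D,\beta\partial\}$ and $\operatorname{sq}(\beta\partial)$ lie in $M'$.

It follows that $b$ is $G$-invariant, and that
$$(g-1)q(\varphi)=q(\delta)+b(\varphi,\delta),\qquad \delta=g(\varphi)-\varphi. \tag{7}$$

The elements $h_\alpha$ shift the filtration of $P$ about twice as far as the filtration of $Q$ guarantees. To state this, define subgroups
$$\Delta_s=\{g\in G:(g-1)P_{2m}\subseteq P_{2m+2s}\text{ for all }m\ge r-18\}\qquad(s\ge1).$$

**Lemma 7.** *We have $G=\Delta_1$ and $[G,\Delta_s]\subseteq\Delta_{s+1}$. If $\alpha\in u^sR$, then $h_\alpha\in\Delta_s$.*

*Proof.* For $G=\Delta_1$, use (2) when $m<r$ and (6) when $m\ge r$. The commutator inclusion then follows from
$$[g,h]-1=\big((g-1)(h-1)-(h-1)(g-1)\big)g^{-1}h^{-1}.$$
Also $G_{4s}\subseteq\Delta_{s+1}$: use (2) and $4s\ge2s+2$ when $m+s<r$, and (6) when $m+s\ge r$.

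We prove the last claim by induction on $s$. The case $s=1$ is clear. Let $\alpha\in u^{s+1}R$. By (5), $\alpha\partial=(\rho_1-1)\cdot\beta\partial$ with $\beta\in u^sR$. Lemma 1(c) gives
$$h_\alpha\in[\rho_1,h_\beta]\,G_{4s}\subseteq\Delta_{s+1}.\qquad ∎$$

**Lemma 8.** *There is a biadditive map $\Theta:u^{10}R\times I\to P$ such that*
$$\Theta(\alpha,\psi)=(h_\alpha-1)p$$
*whenever $p\in P$ lifts a series $\varphi\in u^{2r-36}R$ with $d\varphi/du=\psi^2$. It has the following properties.*

(a) *$\Theta(\alpha,\psi)\in q(\alpha\psi)+Z$, and $\Theta(\alpha,\psi)=0$ if $v(\alpha)+v(\psi)>r$.*

(b) *If $g'\in k[[u^2]]$, then $g\,\Theta(\alpha,\psi)=\Theta\big(g(\alpha)/g',\ g'g(\psi)\big)$.*

*Proof.* For $\alpha\in u^{10}R$ and $\varphi\in u^mR$, Taylor's formula gives
$$h_\alpha(\varphi)-\varphi\equiv\alpha^2\,d\varphi/du\pmod{u^{m+38}},\qquad \alpha^2\,d\varphi/du\in u^{m+19}R. \tag{8}$$

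*The map is well defined.* The series $\varphi$ in the statement are those of the form $u\psi^2+\eta^2$ with $\eta\in I$. So we must show that $h_\alpha$ fixes $q(\eta)$. By (8), $\delta=h_\alpha(\eta)-\eta$ has valuation $>r$. It is also the sum of the square $\alpha^2\,d\eta/du$ and an element of $u^{r+20}R$. Hence $q(\delta)=b(\eta,\delta)=0$, and (7) applies.

*Property (a).* This follows from (8) and Lemma 7.

*Biadditivity.* Additivity in $\psi$ is clear. By (3) and (8), $h_\alpha h_\beta=h_{\alpha+\beta}h_\varepsilon$ with $v(\varepsilon)\ge29$. By Lemma 7, both $h_\varepsilon-1$ and $(h_\alpha-1)(h_\beta-1)$ annihilate $P$. This gives additivity in $\alpha$.

*Property (b).* Put $\sigma=gh_\alpha g^{-1}\in G_{19}$ and write $\ell(\sigma)=\alpha_1\partial+\varphi_1D$. By Lemma 1(b), $\alpha_1\equiv g(\alpha)/g'\pmod{u^{20}}$. The chain rule applied to $\sigma g=gh_\alpha$ gives
$$1+\varphi_1=\sigma'=g'/\sigma(g').$$
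Since $g'\in k[[t^4]]$ and $\sigma(t^4)\equiv t^4\pmod{t^{80}}$, we get $\varphi_1\in t^{80}O$. Thus $\sigma\in h_{\alpha_1}G_{80}$, and $G_{80}$ acts trivially on $P$ by (6).

The element $gp$ lifts $g(\varphi)$, whose $u$-derivative is $(g'g(\psi))^2$. Therefore
$$g\,\Theta(\alpha,\psi)=(\sigma-1)gp=\Theta(\alpha_1,g'g(\psi)).$$
By (a), we may replace $\alpha_1$ by $g(\alpha)/g'$. ∎

## 5. The Virasoro-type cocycle vanishes

Fix $\lambda,c\in k$ and put $\kappa=\lambda c$. For $1\le s\le18$, define
$$\theta_s=(h_{\lambda u^s}-1)p_s,\qquad\text{where }p_s\in P\text{ lifts }c^2u^{2r-2s+1}.$$
This does not depend on the lift. For $s\ge10$ we have $\theta_s=\Theta(\lambda u^s,cu^{r-s})$.

**Lemma 9.** *For every splitting of level $4r$, we have $\chi=0$. If $r$ is even, then also $\theta_{10}=q(\kappa u^r)$.*

*Proof.* If $r$ is odd, then $\chi(c^2)=\{cu^rD,cu^rD\}=0$ for all $c$.

Let $r$ be even and $j\in\{1,3\}$. Take $g:t\mapsto t+t^{j+1}$, so that $g'=1$ and $g(u)=u(1+u^j)$. Put
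$$\alpha=\lambda u^{10},\qquad \psi=cu^{r-10-j}.$$
We compute $(g-1)\Theta(\alpha,\psi)$ in two ways.

First, $g(\alpha)\equiv\alpha\pmod{u^{10+2j}}$. Since $r-10-j$ is odd, $g(\psi)\equiv\psi+cu^{r-10}\pmod{u^{r-9}}$. Lemma 8 gives
$$(g-1)\Theta(\alpha,\psi)=\theta_{10}.$$

Second, $\Theta(\alpha,\psi)\in q(\kappa u^{r-j})+Z$, so we can use (7) with $\varphi=\kappa u^{r-j}$. Here
$$\delta\equiv\kappa u^r+\tbinom{r-j}{2}\kappa u^{r+j}\pmod{u^{r+j+1}}.$$
Thus $q(\delta)=q(\kappa u^r)$. As $\kappa u^r$ is a square, $b(\varphi,\delta)=\binom{r-j}2\chi(\kappa^2)$.

Comparing the two computations,
$$\theta_{10}=q(\kappa u^r)+\tbinom{r-j}{2}\chi(\kappa^2)\qquad(j=1,3).$$
The difference $\binom{r-1}2-\binom{r-3}2=2r-5$ is odd. Hence $\chi(\kappa^2)=0$ for all $\kappa$, and both claims follow. ∎

## 6. The terms from depths 2 and 1

Call a splitting of level $N=4r$ *normalized* if $[Q_i,Q_j]=1$ whenever $i+j\ge N$.

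**Lemma 10.** *If $E$ has a splitting of level $4r$, then it has a normalized one.*

*Proof.* By Lemmas 6 and 9, a splitting is normalized exactly when
$$\xi(\lambda,c):=\{\lambda uD,\;cu^{2r-1}D\}\in Z$$
vanishes for all $\lambda,c\in k$. With $g_\lambda$ as in Lemma 6, $\xi(\lambda,c)$ is obtained by applying $g_\lambda-1$ to a lift of $cu^{2r-1}$ in $P$.

By Lemma 1(d), $[g_\lambda,g_1]\in G_6$. Since $\chi=0$, the group $G_6$ acts trivially on $P_{2r-3}$. So $g_\lambda-1$ and $g_1-1$ commute there. Applying them in both orders to a lift of $cu^{2r-3}$ gives
$$\xi(\lambda,c)=\mu(\lambda^2c),\qquad\text{where }\mu(c)=\xi(1,c).$$

For $h\in G_{N+1}$, let $\nu(h)$ be the coefficient of $u^{2r+1}$ in $\operatorname{div}\ell(h)\in u^{2r+1}R$. By Lemma 1(a,b), $\nu$ is a continuous homomorphism $G_{N+1}\to k$ that is invariant under conjugation by $G$. Hence
$$S^*=\{\,y\cdot\mu(\nu(\pi y)):y\in S\,\}$$
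is a closed normal subgroup of $E$, and $E_{N+1}=S^*\times Z$.

To see that $S^*$ has level $N$, it suffices to check that $\nu$ vanishes on the relevant commutators and squares.

Let $g\in G_i$ and $h\in G_j$, with $i\le j$ and $i+j>N$. By Lemma 1(c), $\nu([g,h])$ is the coefficient of $u^{2r+1}$ in $(g-1)\varphi$, where $\varphi=\operatorname{div}\ell(h)\in u^{\lceil j/2\rceil}R$. If $i\ge2$, then $\lceil j/2\rceil+i\ge2r+2$. If $i=1$, then $\varphi\in u^{2r}R$. In both cases (2) shows that the coefficient is zero.

If $h\in G_{2r+1}$, then Lemma 1(e) shows that $\nu(h^2)$ is the coefficient of $u^{2r+1}$ in the square $(\operatorname{div}\ell(h))^2$. It is also zero.

Finally, let $h=\ell^{-1}(cu^{2r-1}D)$. Then $\nu([g_\lambda,h])=\lambda^2c$ by Lemma 1(c). The commutator of lifts of $g_\lambda$ and $h$ lies in the coset $S\cdot\xi(\lambda,c)=S\cdot\mu(\lambda^2c)$, and therefore in $S^*$. So $S^*$ is normalized. ∎

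For the rest of this section the splitting is normalized, and all notation refers to it. Thus
$$G_i\text{ acts trivially on }P_m\text{ if }i+2m\ge N,\qquad b(\varphi,\psi)=0\text{ if }v(\varphi)+v(\psi)\ge2r. \tag{9}$$

**Lemma 11.** $\theta_1=\theta_2=\dots=\theta_{18}$.

*Proof.* Fix $1\le s\le17$. We begin with two observations.

*The element $\rho_1$ acts trivially on $P_{2r-2}$.* Indeed, $P_{2r-2}=P_{2r-1}+q(ku^{r-1})$, and both parts are fixed by (7) and (9).

*The group $G_{4s}$ acts trivially on $P_{2r-2s-1}$.* Comparing leading terms, we can write each of its elements as $g^2h_\gamma\tau$, with $g\in G_{2s}$, $\gamma\in u^{2s+1}R$ and $\tau\in G_{4s+2}$. The factor $\tau$ acts trivially by (9), and $h_\gamma$ does so by Lemma 7. By (2) and (9),
$$(g^2-1)P_{2r-2s-1}=(g-1)^2P_{2r-2s-1}\subseteq(g-1)P_{2r-1}=0.$$

Now put $h=h_{\lambda u^s}$, $\sigma=[\rho_1,h]$ and $p=p_{s+1}\in P_{2r-2s-1}$. By Lemma 1(c), (3) and (4),
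$$\sigma\in h_{\lambda u^{s+1}}\,h_\varepsilon\,G_{4s}\qquad\text{for some }\varepsilon\in u^{s+2}R.$$
The last two factors fix $p$, by Lemma 7 and the second observation. So $(\sigma-1)p=\theta_{s+1}$.

Since $\sigma\in\Delta_{s+1}$, the operator $\sigma-1$ annihilates $P_{2r-2s}$. This submodule contains $h\rho_1p-p$. Therefore
$$\theta_{s+1}=(\sigma-1)h\rho_1p=(\rho_1-1)(h-1)p+(h-1)(\rho_1-1)p.$$
The first summand vanishes, because $(h-1)p\in P_{2r-2}$ by Lemma 7. In the second, $(\rho_1-1)p\equiv p_s\pmod{P_{2r-2s+2}}$, and $h-1$ annihilates $P_{2r-2s+2}$. So the second summand is $\theta_s$. ∎

**Lemma 12.** $\theta_1=q(\kappa u^r)$.

*Proof.* For even $r$ this follows from Lemmas 9 and 11. Let $r$ be odd.

For $n\in\{0,2,4,6\}$ put
$$\beta_n=b(\kappa u^{r-2-n},\kappa u^{r-2+n}).$$
Then $\beta_0=0$. For $(n,n')=(6,0),(6,2),(4,2)$, use the invariance of $b(\kappa u^{r-2-n},\kappa u^{r-2-n'})$ under $\rho_{(n+n')/2}$. Both exponents are odd, so the two first-order terms are $\beta_{n'}$ and $\beta_n$. All further terms have total valuation at least $2r-4+n+n'>2r$, and vanish. Hence $\beta_n=\beta_{n'}$ for these pairs, and all the $\beta_n$ are zero.

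By (7) and (9), it follows that
$$(\rho_n-1)q(\kappa u^{r-2-n})=q(\kappa u^{r-2+n})\qquad(n=2,4,6).$$
For these $n$ we have $\rho_n'\in k[[u^2]]$. So Lemma 8 and (4) give
$$\Theta\big(\lambda u^s(1+u^n)^{2s-1},\ cu^m(1+u^n)^{2m+1}\big)-\Theta(\lambda u^s,cu^m)=q(\kappa u^{r-2+n}) \tag{10}$$
whenever $s\ge10$, $m\ge r-18$ and $s+m=r-2-n$.

Put $A_s=\Theta(\lambda u^s,cu^{r-2-s})$. We expand (10), discarding terms of total valuation $>r$ by Lemma 8(a).

For $(n,s)=(6,10)$ and $(4,12)$, we obtain
$$A_{16}+A_{10}=0,\qquad A_{16}+A_{12}=0.$$

For $(n,s)=(2,10)$, the exponents $2s-1=19$ and $2m+1=2r-27$ are both $\equiv3\pmod4$. So both powers of $1+u^2$ are $\equiv1+u^2+u^4\pmod{u^6}$, and
$$A_{12}+A_{10}+\theta_{14}+\theta_{12}+\theta_{10}=q(\kappa u^r).$$
Since $A_{10}=A_{12}$, Lemma 11 shows that the left side is $\theta_1$. ∎

## 7. Lowering the level

For a splitting of any level $L\ge20$, let $K\subseteq Q_L$ be the subgroup generated by

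- the elements $\{x,y\}$ with $d(x)+d(y)=L$, and
- the elements $\operatorname{sq}(x)$ with $2d(x)=L$.

By Lemma 4 with $w=0$, monomials $x,y$ suffice.

*If $K\cap Z=0$, there is a splitting of level $L-1$.* Indeed, $Q_L$ is central in $Q$ and elementary abelian. Choose a complement to $Z$ in $Q_L$ that contains $K$. Its preimage in $E$ satisfies the three conditions for level $L-1$.

**Proof of Proposition 3.** By Lemma 10, we may start with a normalized splitting of level $N=4r$. We apply the criterion four times.

*Level $4r$.* The brackets generating $K$ vanish, so $K$ equals
$$C=\{\operatorname{sq}(cu^rD):c\in k\}.$$
This is a subgroup by Lemma 4(b). It maps bijectively onto $V_N/V_{N+1}$, so it is a complement to $Z$ in $Q_N$. We obtain a splitting of level $N-1$ with quotient group $Q/C$.

*Level $4r-1$.* Keep the notation $M$, $M'$, $P$ of level $N$. The subgroup $M'+C$ maps injectively to $V_{N-80}/V_{N+1}$, since $M'$ and $C$ map injectively to the $\partial$-part and the $D$-part respectively. So $(M'+C)\cap Z=0$. It therefore suffices to show that $\{\varphi D,\alpha\partial\}\in M'+C$ for monomials of total depth $N-1$.

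Suppose $d(\alpha\partial)\ge3$. Apply Lemma 5(c) to $Q/C$ with $w=0$. It shows that the bracket modulo $C$ depends only on $\varphi\alpha$. So the bracket is congruent modulo $C$ to
$$\{u^{41}D,\ u^{-41}\varphi\alpha\partial\}\in M'.$$

Otherwise $\alpha=\lambda u$ and $\varphi=c^2u^{2r-1}$ for some $\lambda,c\in k$. The image of the bracket in $P$ is then $\theta_1$. By Lemma 12 this equals $q(\lambda cu^r)$. So the bracket again lies in $M'+C$.

*Level $4r-2$.* The brackets vanish by Lemma 6, because two depths $\equiv2\pmod4$ cannot sum to $4r-2$. The squares come from monomials of odd depth $2r-1$. They vanish by Lemma 5(d) with $w=4$. Thus $K=0$.

*Level $4r-3$.* Use the map $\iota$ for this level with $w=0$. Its image meets $Z$ trivially. By Lemma 5(c), it contains every generator $\{\varphi D,\alpha\partial\}$ of $K$ with $d(\alpha\partial)\ge3$.

If $d(\alpha\partial)=1$, then the monomial $\varphi$ has even valuation $2r-2$, so $\varphi=\psi^2$. By Lemma 4(d) and Lemma 5(c),
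$$\{\psi^2D,\alpha\partial\}=\{\psi D,\psi\alpha\partial\}=\iota(\psi^2\alpha).$$
Hence $K\cap Z=0$, and we reach level $4r-4$. ∎

**Proof of the Theorem.** Every class in $H^2(G,\mathbb F_2)$ is represented by a central extension $E$ as in Section 2. This extension has a splitting whose level is a multiple of 4 and at least 1000. By repeated use of Proposition 3, it has a splitting of level 1000. So its class is inflated from $G/G_{1001}$.

The group $G/G_{1001}$ has order $2^m$ with $m=1000f$. A power-commutator presentation of it has $m(m+1)/2$ relations. Hence
$$\dim H^2(G,\mathbb F_2)\le\dim H^2(G/G_{1001},\mathbb F_2)\le 500f(1000f+1).$$
A finitely generated pro-2 group $G$ has a presentation on a minimal generating set with exactly $\dim H^2(G,\mathbb F_2)$ relations [Se, Ch. I, §§4.2–4.3]. Lemma 2 completes the proof. ∎
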